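# Non-factorizable corrections to the neutral-current Drell–Yan process through third order in the gauge couplings

Claude

*Autonomous unpublished manuscript*

**Abstract:**
Near the Z-boson resonance, photons with energies of the order of the Z width connect production and decay. We calculate the resulting non-factorizable corrections, real and virtual, at leading power in $\Gamma_Z/M_Z$ through third order in $\alpha$ and $\alpha_s$.
First, we reduce them to a single exponent that depends on the decay time.
Second, we show that for dilepton invariant-mass distributions this exponent is a phase. Without closed fermion loops the phase is constant, and the corrections cancel to all orders. The complete $\mathcal O(\alpha\alpha_s)$ and $\mathcal O(\alpha\alpha_s^2)$ terms vanish.
Third, we obtain the first non-vanishing terms, of $\mathcal O(\alpha^2)$, $\mathcal O(\alpha^2\alpha_s)$, and $\mathcal O(\alpha^3)$, as a dispersion integral over an elementary function, and in closed form for light fermions.
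Finally, we give the exponent for dilepton transverse momenta comparable to the width, where the cancellation fails.

## 1 Introduction

Precision measurements with Z bosons at hadron colliders, in particular that of the effective weak mixing angle, depend on the shape of the resonance and on its variation with the lepton angles. Dittmaier and Huber [1] presented the next-to-leading-order (NLO) electroweak corrections and compared three gauge-invariant descriptions of the resonance. The simplest, the factorization scheme, multiplies the Breit–Wigner cross section by a factor evaluated at zero width. It was restricted to weak corrections, because the photonic ones contain $\ln(\hat s-M_Z^2)$.

Since then the QCD corrections have reached third order (N$^3$LO) [2], and the mixed $\mathcal O(\alpha\alpha_s)$ corrections have been completed [3]. Two-loop electroweak corrections are known for the Z form factors [4] and, recently, for the virtual off-shell amplitude [5]. For on-shell Z production, $\mathcal O(\alpha\alpha_s^2)$ threshold corrections are available [6].

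The pole expansion [7] is the natural way to combine results for on-shell production and decay, and a recent framework for this combination is given in Ref. [8]. It leaves a non-factorizable remainder, which cancels at NLO when the resonance is integrated over [9].

At fixed invariant mass, Melnikov and Yakovlev [10] related the NLO remainder to Coulomb phases in retarded potentials and exponentiated these phases. The vanishing of the $\mathcal O(\alpha)$ term for a single Z boson follows from their analysis. Dittmaier, Huss, and Schwinn [11] evaluated the $\mathcal O(\alpha\alpha_s)$ remainder numerically and found it below $0.1\%$ (see also Ref. [12]). They also argued that its amplitudes factorize at any order in $\alpha_s$. Ahmadova, Buonocore, Grazzini, and Savoini [13] calculated the *virtual* two-loop electroweak contribution and proposed an all-order form for the virtual amplitude. For $e^+e^-$ collisions, the exponentiation of initial–final interference around the resonance has long been known [14]. To our knowledge, the sum of real and virtual non-factorizable corrections to the Drell–Yan process has not been given beyond $\mathcal O(\alpha\alpha_s)$.

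This paper goes beyond these results in four respects:

1. We derive one formula, Eq. (3.6), for all real and virtual non-factorizable corrections through N$^3$LO.
2. For invariant-mass distributions we show that they cancel exactly, to all orders in $\alpha$ and $\alpha_s$, unless photons couple to closed fermion loops. The $\mathcal O(\alpha\alpha_s)$ and $\mathcal O(\alpha\alpha_s^2)$ corrections vanish without this restriction.
3. We calculate the complete $\mathcal O(\alpha^2)$, $\mathcal O(\alpha^2\alpha_s)$, and $\mathcal O(\alpha^3)$ corrections, Eqs. (3.11) and (3.14). This extends the factorization scheme of Ref. [1] to the photonic initial–final interference.
4. We obtain the corrections for transverse momenta of the order of $\Gamma_Z$, Eq. (4.1).

All statements refer to the leading power of the pole expansion. The factorizable corrections are input, and non-resonant terms are not addressed. The time representation and the interpretation by retarded fields are taken from Ref. [10].

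Section 2 fixes the conventions and the starting point. Section 3 contains the general calculation and the invariant-mass distribution, and Section 4 treats small transverse momenta. Section 5 discusses the size of the effects and checks against the literature. We conclude in Section 6 and collect the integrals in the Appendix.

## 2 Conventions and pole approximation

We consider bare leptons $l^-(k_1)\,l^+(k_2)$ with charges $Q_f$ ($f=1,2$) and total momentum $q$. With $\mu_Z^2=M_Z^2-iM_Z\Gamma_Z$ we define

$$
\omega=\frac{q^2-M_Z^2}{2M_Z},\qquad \lambda=\frac{\Gamma_Z}{2}-i\omega,\qquad
\frac1{q^2-\mu_Z^2}=\frac{-i}{2M_Z}\int_0^\infty d\tau\,e^{-\lambda\tau}. \tag{2.1}
$$

The resonance region is $|\lambda|\ll M_Z$, and $\tau$ is the proper time at which the Z boson decays. We write $\langle g\rangle=\lambda\int_0^\infty d\tau\,e^{-\lambda\tau}g(\tau)$.

The production process may involve any number of hard massless particles $i$, with momenta $p_i$ and charges $Q_i$. We set $\sigma_i=+1$ for outgoing and $\sigma_i=-1$ for incoming particles, so that $\sum_i\sigma_iQ_i=\sum_fQ_f=0$. The directions are

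$$
v=\frac{q}{\sqrt{q^2}},\qquad n_i=\frac{p_i}{v\cdot p_i},\qquad u_f=\frac{k_f}{v\cdot k_f}. \tag{2.2}
$$

Lepton masses are kept in the factorizable corrections. They are neglected in the interference, which has no collinear singularity. The results depend on

$$
c_{if}=\sigma_iQ_iQ_f,\qquad \kappa_{if}=\frac{2}{n_i\cdot u_f}-1=\cot^2\frac{\theta_{if}}2,\qquad
L_k=\sum_{i,f}c_{if}\,\mathrm{Li}_k(-\kappa_{if}), \tag{2.3}
$$

where $\theta_{if}$ is the angle in the dilepton rest frame and $\mathrm{Li}_1(x)=-\ln(1-x)$. Note that $\sum_ic_{if}=0$. Sums over $i$ are always performed before integrating.

For $q(p_1)\,\bar q(p_2)\to l^-l^+$, with $\hat t=(p_1-k_1)^2$, $\hat u=(p_1-k_2)^2$, and $Q_l=-1$,

$$
L_1=2Q_qQ_l\ln\frac{\hat u}{\hat t},\qquad
L_2=2Q_qQ_l\left[\mathrm{Li}_2\Big(-\frac{\hat t}{\hat u}\Big)-\mathrm{Li}_2\Big(-\frac{\hat u}{\hat t}\Big)\right]. \tag{2.4}
$$

We start from the standard separation of hard and soft modes at leading power in $|\lambda|/M_Z$ [15, 11, 13], which we do not rederive:

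- Hard modes correct the on-shell amplitudes $\mathcal M_{\rm prod}$ and $\mathcal M_{\rm dec}$.
- Soft modes, with momenta of order $|\lambda|$, are governed by QED$\times$QCD. They couple eikonally to the hard external particles and do not couple to the Z boson.
- If a soft momentum $K$ leaves the lepton lines, $\omega$ is replaced by $\omega+v\cdot K$ in the Z propagator.

By Eq. (2.1), the last rule amounts to a displacement of the decay vertex by $\tau v$. The amplitude for a soft final state $X$ is therefore

$$
\mathcal M_X=\frac{-i}{2M_Z}\sum_{\rm pol}\mathcal M_{\rm dec}\int_0^\infty d\tau\,e^{-\lambda\tau}\,
\langle X|T\,[Y_D(\tau v)\,Y_P(0)]|0\rangle\,\mathcal M_{\rm prod}. \tag{2.5}
$$

Here $Y_D=\exp(-i\int j_D\cdot A)$, and $Y_P$ is the product of $\exp(-i\int j_P\cdot A)$ with the colour Wilson lines of the partons. The currents are

$$
j_D^\mu(x)=e\sum_fQ_fu_f^\mu\int_0^\infty\! ds\,\delta(x-\tau v-su_f),\qquad
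j_P^\mu(y)=e\sum_iQ_in_i^\mu\int_{\sigma_is>0}\!ds\,\delta(y-sn_i). \tag{2.6}
$$

Each current is separately conserved. We regularize in $4-2\epsilon$ dimensions.

Our observables are inclusive in $X$. They may resolve the invariant mass $M_{ll}=\sqrt{q^2}$ on the scale $\Gamma_Z$, and they fall into two classes:

- **Class I.** All other measurements are smooth on the scale $|\lambda|$, so that the soft recoil is a power correction. Examples are the distributions in $M_{ll}$, rapidity, and lepton angles, and the asymmetry $A_{\rm FB}(M_{ll})$, with or without hard jets.
- **Class II.** The dilepton transverse momentum $\vec q_T$ is small and is also resolved. Only the two beam directions occur in $Y_P$. Transverse-momentum conservation is imposed by a Fourier integral $\int d^2\vec b\,e^{i\vec b\cdot\vec q_T}$ [16], which translates the conjugate amplitude by $b=(0,\vec b,0)$.

Squaring Eq. (2.5) and summing over $X$ replaces the Breit–Wigner factor $1/|\lambda|^2$ by

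$$
S(\omega,b)=\int_0^\infty\! d\tau\int_0^\infty\! d\tau'\,e^{-\lambda\tau-\lambda^*\tau'}F(\tau,\tau',b), \tag{2.7}
$$

$$
F=\langle0|\bar T\,[Y_P^\dagger(b)\,Y_D^\dagger(b+\tau'v)]\;T\,[Y_D(\tau v)\,Y_P(0)]|0\rangle. \tag{2.8}
$$

Class I corresponds to $b=0$. In both classes $n_i\cdot b=v\cdot b=0$.

Let $F_P$ and $F_D$ be the functions obtained from $F$ by omitting $Y_D$ and $Y_P$, respectively. The factorizable cross section is the one calculated with $F_PF_D$. The non-factorizable corrections are the rest.

## 3 Non-factorizable corrections to the cross section

### 3.1 Survey of the soft corrections

We call $\alpha^m\alpha_s^n$, relative to the lowest order, a term of order $m+n$.

When the Wilson lines are removed, a diagram for $F$ falls apart into connected Green functions, cut or uncut, with $n_\gamma$ photon and $n_g$ gluon legs. Those with $n_\gamma=0$ attach only to $Y_P$ and $Y_P^\dagger$. Photons couple to the c-number currents (2.6), so that the Green functions with $n_g=0$ exponentiate and multiply the rest of the diagram [17].

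Apart from the photon propagator, every connected function with a photon leg requires a closed fermion loop. A function with $N=n_\gamma+n_g$ legs and $\ell\ge1$ loops carries $N-2+2\ell$ powers of the gauge couplings. Its attachment to the Wilson lines supplies $N$ more. It is thus of order $N-1+\ell\ge N$.

The cases with $N\le3$ all vanish:

- The $\gamma g$ and $\gamma\gamma g$ functions vanish by colour conservation.
- The $\gamma\gamma\gamma$ function vanishes by Furry's theorem.
- The $\gamma gg$ function is proportional to $\delta^{ab}$. The colour-singlet gluon pair is even under charge conjugation and the photon is odd, so it vanishes as well.

The remaining functions, which we call light-by-light terms, start at $\mathcal O(\alpha\alpha_s^3)$, $\mathcal O(\alpha^2\alpha_s^2)$, and $\mathcal O(\alpha^4)$.

Up to these terms, the photons contribute the exponential of a quadratic form in the currents, built from the full propagator. The diagonal parts of this form belong to $F_P$ and $F_D$. The mixed parts give

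$$
F=F_P\,F_D\,\exp\big\{\Omega(\tau,b)+\Omega(\tau',-b)^*\big\}. \tag{3.1}
$$

Here $\Omega(\tau,b)$ collects the exchanges between the leptons in the amplitude and the production lines on either side of the cut. The second term in the exponent follows from the first by complex conjugation and translation by $-b$. Equation (3.1) holds through third order, and to all orders if light-by-light terms are omitted.

### 3.2 Photon exchange between production and decay

Gauge-dependent parts of the propagator drop out by current conservation. We write the rest as $-g_{\mu\nu}\Delta(z)$ with $z=-(x-y)^2$. The function $\Delta$ has a cut on the negative real axis. Time ordering corresponds to $z+i0$, and $\langle A(y)A(x)\rangle$ corresponds to $z-i0\,(x^0-y^0)$. Then

$$
\Omega=\int_{x,y}j_D(x)\cdot\Big[j_P(y)\,\Delta(z+i0)-j_P(y-b)\,\Delta\big(z-i0\,(x^0-y^0)\big)\Big]. \tag{3.2}
$$

The first term is the virtual and the second the real contribution.

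We use the Källén–Lehmann representation of the running coupling at spacelike momenta,

$$
\bar\alpha(Q^2)=\alpha\left[1+\int\frac{dm^2}{m^2}\,\rho(m^2)\,\frac{Q^2}{Q^2+m^2}\right],\qquad \alpha=\alpha(0). \tag{3.3}
$$

At lowest order $\rho=\frac{\alpha}{3\pi}\sum_{f'}N^c_{f'}Q_{f'}^2\,\beta_{f'}(3-\beta_{f'}^2)/2$, where $\beta_{f'}^2=1-4m_{f'}^2/m^2$ and the sum runs over the fermions above threshold. The two-loop term is known from Ref. [18], and the hadronic part may instead be taken from data.

The propagator is thus a superposition of free propagators of mass $m$. We need its primitive $G(z)=2\pi^2\int_z^\infty dz'\,\Delta(z')$. For $m=0$ this is $\frac12\Gamma(-\epsilon)(\pi\mu^2z)^\epsilon$, and for $m>0$ in four dimensions it is $K_0(m\sqrt z)$. For $\epsilon<0$, $G$ vanishes at infinity in every direction, including both sides of the cut. As $\epsilon\to0$,

$$
G(z)=\text{const}-\tfrac12\ln z+\int\frac{dm^2}{m^2}\,\rho(m^2)\,K_0(m\sqrt z), \tag{3.4}
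$$

with a real, divergent constant.

Two kinematic facts allow us to perform the $y$ integral for an arbitrary propagator.

1. Because $n_i^2=0$, the argument $-(x-sn_i)^2=-x^2+2s\,n_i\cdot x$ is linear in $s$.
2. On the lepton lines, $x=\tau v+s'u_f$, we have $n_i\cdot x=\tau+s'\,n_i\cdot u_f>0$. Hence $n_i\cdot(x-y)>0$ for every $y$ on line $i$, displaced by $b$ or not. Whenever $x-y$ is timelike or null, it points to the future. The prescription in the real term of Eq. (3.2) is therefore $z-i0$ along the entire line.

The second fact also shows that the leptons never reach the plane $n_i\cdot x=0$, on which the Coulomb (Glauber) field of partons collinear to $n_i$ is concentrated.

For incoming and outgoing lines alike we obtain

$$
\int_{\sigma_is>0}ds\;\Delta(-x^2+2s\,n_i\cdot x\pm i0)=\frac{\sigma_i\,G(-x^2\pm i0)}{4\pi^2\,n_i\cdot x}. \tag{3.5}
$$

In the real term, $x^2$ is replaced by $(x-b)^2$, while $n_i\cdot x$ is unchanged.

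On the lepton line we set $s'=\tau(w-1)/2$. Then $x^2=\tau^2w$ and $ds'\,n_i\cdot u_f/(n_i\cdot x)=dw/(w+\kappa_{if})$. This gives our main formula,

$$
\boxed{\;\Omega(\tau,b)=\frac\alpha\pi\sum_{i,f}c_{if}\int_1^\infty\!\frac{dw}{w+\kappa_{if}}
\Big[G(-\tau^2w+i0)-G\big(\vec b^{\,2}-\tau^2w-(w-1)\,\tau\,\vec u_f\!\cdot\!\vec b-i0\big)\Big]\;} \tag{3.6}
$$

The divergent constant in $G$ cancels. Since $\sum_ic_{if}/(w+\kappa_{if})=\mathcal O(w^{-2})$ and $G$ grows only logarithmically, $\Omega$ is finite in four dimensions.

Inserting a complete set of states into $F_D$ gives $F_D=\int_0^\infty dk\,\mathcal D(k,b)\,e^{ik(\tau-\tau')}$. Here $\mathcal D$ is the distribution of the soft energy $k$ radiated in an on-shell Z decay, Fourier transformed in the transverse recoil. Equation (2.7) becomes

$$
S(\omega,b)=F_P(b)\int_0^\infty\! dk\,\mathcal D(k,b)\,P(\omega+k,b)\,P(\omega+k,-b)^*,\qquad
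P(\omega,b)=\int_0^\infty\! d\tau\,e^{-\lambda\tau+\Omega(\tau,b)}. \tag{3.7}
$$

All non-factorizable effects are contained in the modified propagator $P$.

### 3.3 Photonic and QCD corrections to invariant-mass distributions

For $b=0$, unitarity gives $F_P=1$, and the bracket in Eq. (3.6) is the discontinuity of $G$. Using $K_0(ix)-K_0(-ix)=-i\pi J_0(x)$ for $x>0$, we find $\Omega(\tau,0)=i\varphi(\tau)$ with the real function

$$
\varphi(\tau)=-\alpha L_1+\tilde\varphi(\tau),\qquad
\tilde\varphi(\tau)=-\alpha\int\frac{dm^2}{m^2}\,\rho(m^2)\sum_{i,f}c_{if}\int_1^\infty\! dw\,\frac{J_0(m\tau\sqrt w)}{w+\kappa_{if}}. \tag{3.8}
$$

The first term follows from Eq. (A.1). It does not depend on $\tau$ and cancels in $|P|^2$. Therefore

$$
S(\omega,0)=\int_0^\infty\! dk\,\mathcal D(k,0)\,B(\omega+k),\qquad
B(\omega)=\frac{1+\delta_{\rm nf}(\omega)}{\omega^2+\Gamma_Z^2/4},\qquad
1+\delta_{\rm nf}=\big|\langle e^{i\tilde\varphi}\rangle\big|^2. \tag{3.9}
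$$

The Breit–Wigner function is multiplied by $1+\delta_{\rm nf}$ and then convoluted with ordinary final-state radiation. Parseval's identity gives $\int d\omega\,B=2\pi/\Gamma_Z$ for any real $\tilde\varphi$, so the inclusive cancellation [9] holds also here.

Without closed fermion loops on photon lines, $\rho$ and the light-by-light terms are absent. We conclude that

$$
\delta_{\rm nf}=0\quad\text{to all orders in }\alpha\text{ and }\alpha_s\quad\text{(no photon coupled to a closed fermion loop)}. \tag{3.10}
$$

This holds for every configuration of hard partons and at every value of $M_{ll}$ in the resonance region.

The reason is visible in Eq. (3.5). The sum of real and virtual corrections involves the retarded potential of $j_P$. Inside the forward light cone of the production vertex, this potential is $\frac e{4\pi}\partial^\mu\sum_i\sigma_iQ_i\ln(n_i\cdot x)$, a pure gauge. A neutral pair created there acquires a phase that does not depend on its point of creation. This is an instance of Huygens' principle, whose role in the infrared structure of QED was emphasized in Ref. [19].

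In the full theory $\tilde\varphi=\mathcal O(\alpha^2)$. Hence the complete $\mathcal O(\alpha\alpha_s)$ and $\mathcal O(\alpha\alpha_s^2)$ corrections vanish.

At $\mathcal O(\alpha\alpha_s^n)$ with $n\ge3$, only light-by-light terms with one photon attached to a quark loop remain (cf. Ref. [20]). They are linear in the charge of that quark and cancel among degenerate u, d, and s quarks. For a given hard configuration, only heavier flavours and light-quark mass differences can thus contribute at $\mathcal O(\alpha\alpha_s^n)$, for any $n$.

### 3.4 Fermion-loop corrections

Since $\tilde\varphi^2$ is of fourth order, $\delta_{\rm nf}=-2\,\mathrm{Im}\langle\tilde\varphi\rangle$ through third order. The bound $|J_0(x)|\le x^{-1/2}$ makes the integrals over $\tau$, $m^2$, and $w$ absolutely convergent, so that we may interchange them. With $\langle J_0(m\tau\sqrt w)\rangle=(1+wm^2/\lambda^2)^{-1/2}$ and Eq. (A.2), the result is

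$$
\boxed{\;\delta_{\rm nf}(\omega)=2\alpha\sum_{i,f}c_{if}\int\frac{dm^2}{m^2}\,\rho(m^2)\;\mathrm{Im}\,\mathcal K\Big(\kappa_{if},\frac{m^2}{\lambda^2}\Big)\;} \tag{3.11}
$$

with

$$
\mathcal K(\kappa,y)=\frac2{\sqrt{1+y}}\,\frac{\operatorname{artanh}\sqrt\xi}{\sqrt\xi},\qquad \xi=\frac{1-\kappa y}{1+y}. \tag{3.12}
$$

All functions are on their principal branches. With $\rho$ taken to two loops, Eq. (3.11) is complete at $\mathcal O(\alpha^2)$, $\mathcal O(\alpha^2\alpha_s)$, and $\mathcal O(\alpha^3)$, for arbitrary masses of the fermions in the loop. For $m\gg|\lambda|$ the kernel falls like $|\lambda|/m$, so heavy fermions decouple linearly.

To obtain the light-fermion limit, we use $(1+y)^{-1/2}=\frac2\pi\int_0^{\pi/2}d\vartheta/(1+y\sin^2\vartheta)$ together with Eq. (3.3):

$$
\delta_{\rm nf}=\frac4\pi\,\mathrm{Im}\sum_{i,f}c_{if}\int_1^\infty\!\frac{dw}{w+\kappa_{if}}\int_0^{\pi/2}\!d\vartheta\;\bar\alpha\Big(\frac{\lambda^2}{w\sin^2\vartheta}\Big). \tag{3.13}
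$$

Suppose that each fermion is either much lighter or much heavier than $|\lambda|$. Up to power corrections in the masses, $\bar\alpha$ is then quadratic in $\ln Q^2$ through third order. We expand it about $Q_0^2$ and define

$$
Q_0^2=\Gamma_Z^2+4\omega^2,\qquad \chi=\arctan\frac{2\omega}{\Gamma_Z}.
$$

The expansion variable is $\ln(Q^2/Q_0^2)=-2i\chi-\ln w-\ln(4\sin^2\vartheta)$, whose last term averages to zero over $\vartheta$. The average of $\mathrm{Im}\,\bar\alpha$ is therefore $-2\chi(\bar\alpha'-\bar\alpha''\ln w)$, where primes denote $d/d\ln Q^2$ at $Q_0^2$. Equation (A.1) gives $\delta_{\rm nf}=-4\chi\,(\bar\alpha'L_1-\bar\alpha''L_2)$.

The two-loop running is $\bar\alpha'=\bar\alpha^2R_1/(3\pi)$ and $\bar\alpha''=2\bar\alpha^3R_0^2/(3\pi)^2$, with

$$
R_0=\sum_{f'}N^c_{f'}Q_{f'}^2,\qquad
R_1=\sum_{f'}N^c_{f'}Q_{f'}^2\Big(1+\frac{3Q_{f'}^2\bar\alpha}{4\pi}+\delta_{f'q}\,\frac{\alpha_s}{\pi}\Big).
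$$

The sums run over the light fermions, and $\delta_{f'q}$ is 1 for quarks and 0 for leptons. We arrive at

$$
\boxed{\;\delta_{\rm nf}(\omega)=-\frac{4\bar\alpha^2}{3\pi}\,\arctan\Big(\frac{2\omega}{\Gamma_Z}\Big)\left[R_1L_1-\frac{2\bar\alpha}{3\pi}\,R_0^2\,L_2\right]\;} \tag{3.14}
$$

with all couplings evaluated at $Q_0^2$. The non-factorizable correction is thus driven by the QED beta function.

### 3.5 Infrared singularities and hadronic cross section

For class I observables the hadronic cross section reads

$$
\frac{d\sigma}{d\omega}=\sum\int d\mathcal H\int_0^\infty dk\,\mathcal D(k,0)\,B(\omega+k). \tag{3.15}
$$

Here $d\mathcal H$ contains the parton distributions, the cuts, and the spin-correlated squares of the on-shell production and decay amplitudes. The sum and the integral run over all hard configurations.

We have evaluated $B$ at $\epsilon=0$, whereas the individual hard contributions contain poles in $\epsilon$. The poles of $|\mathcal M_{\rm dec}|^2$ cancel against those of $\mathcal D$, as in on-shell decay. On the production side we must verify that $B$ is an infrared-safe weight for $\epsilon\ne0$. The poles then cancel as in on-shell Z production, and the $\mathcal O(\epsilon)$ terms of $B$ drop out.

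Equation (3.6) is valid for any $\epsilon$. It depends on the hard partons only through the sum of $\sigma_iQ_i$ along each direction. It is therefore unchanged by a soft gluon or photon and by a collinear splitting in the final state. It is also unchanged by a splitting in the initial state, because an outgoing particle parallel to the beam enters with the opposite $\sigma_i$. The usual redefinition of the parton distributions applies.

The only other singular limit is a soft fermion–antifermion pair at wide angles. Its emission probability starts at second order. Through third order it therefore multiplies only the $\mathcal O(\alpha)$ term of $B$, which is linear in the $c_{if}$. The contribution of the pair to this term is odd under the exchange of its two momenta, whereas the tree-level soft emission probability is even [21]. The singularity cancels in the phase-space integral.

Finally, the weight has only logarithmic singularities when a parton becomes parallel to a lepton. These are integrable, since $d\mathcal H$ has no collinear singularity between production and decay.

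Equation (3.15), with $\delta_{\rm nf}$ from Eq. (3.11), thus holds through N$^3$LO. At $\mathcal O(\alpha^2)$, $\delta_{\rm nf}$ multiplies the lowest-order cross section. At third order it also multiplies the NLO factorizable corrections, with $c_{if}$ and $\kappa_{if}$ taken from each hard configuration.

## 4 Non-factorizable corrections at small transverse momentum

For class II observables the real and virtual terms of Eq. (3.6) have different arguments, and the $\mathcal O(\alpha)$ contribution survives. From now on $b=|\vec b|$.

For $\tau>b$, the argument of the second $G$ is $-(\tau^2-b^2)[1+r_f(w-1)]-i0$, with

$$
r_f=\frac{\tau\,(\tau+\vec u_f\cdot\vec b)}{\tau^2-b^2}.
$$

This ratio is positive because $|\vec u_f\cdot\vec b|\le b$. For $G=-\frac12\ln z$, the bracket in Eq. (3.6) equals

$$
\tfrac12\Big[-2\pi i+\ln\Big(1-\frac{b^2}{\tau^2}\Big)-\ln w+\ln\big(1+r_f(w-1)\big)\Big].
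$$

Equations (A.1) and (A.3) then yield

$$
\boxed{\;\Omega^{(1)}(\tau,\vec b)=-i\alpha L_1+\frac\alpha{2\pi}\Big\{L_1\ln\Big(1-\frac{b^2}{\tau^2}\Big)-L_2+\sum_{i,f}c_{if}\,\mathrm{Li}_2\big(1-(1+\kappa_{if})\,r_f\big)\Big\}\;} \tag{4.1}
$$

The real-emission term is analytic for $\mathrm{Im}\,\tau>0$, because the emitted energies are positive. Equation (4.1) therefore extends to $\tau<b$ with the prescription $\tau\to\tau+i0$.

Inserted into Eq. (3.7), it sums the interference to all orders in the absence of photon–fermion loops. Adding the spectral term of Eq. (3.4) makes the result complete through third order. The usual beam functions and $F_P$ are not modified.

The two limits are

$$
\Omega^{(1)}=-i\alpha L_1+\mathcal O(\alpha b/\tau)\quad(b\ll\tau),\qquad
\Omega^{(1)}\to\frac\alpha{2\pi}\Big\{L_1\Big[\ln\frac{b^2}{\tau^2}-i\pi\Big]-L_2\Big\}\quad(b\gg\tau). \tag{4.2}
$$

For $b|\lambda|\ll1$ we recover the cancellation of Section 3.3. For $b|\lambda|\gg1$, the $\tau$ integral gives

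$$
|\lambda|^2\,P(\omega,\vec b)\,P(\omega,-\vec b)^*\to e^{-\alpha L_2/\pi}\;\Gamma\Big(1-\frac{\alpha L_1}\pi\Big)^2\,\big(b|\lambda|\big)^{2\alpha L_1/\pi}. \tag{4.3}
$$

The interference logarithm is thus $\ln(b|\lambda|)$, and it is present only for $q_T\lesssim|\lambda|$. A resummation that treats the entire off-shell amplitude as hard, as in Ref. [22], corresponds to $b|\lambda|\gg1$. Equations (3.7) and (4.1) cover the transition region $q_T\sim\Gamma_Z$, which lies close to the maximum of the $q_T$ spectrum.

## 5 Discussion of the results

### 5.1 Size of the corrections

For $q\bar q$ annihilation, let $c$ be the cosine of the angle between the quark and $l^-$. The leading term of Eq. (3.14) is

$$
\delta_{\rm nf}=-\frac{8\alpha^2}{3\pi}\,R_0\,Q_qQ_l\,\chi\,\ln\frac{1+c}{1-c}. \tag{5.1}
$$

It is odd both in $c$ and about the resonance peak, so it mainly affects the mass dependence of the forward–backward asymmetry. For the lowest-order distribution $\frac38(1+c^2)+A_{\rm FB}\,c$, Eq. (A.4) gives

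$$
\Delta A_{\rm FB}=-\frac{2\alpha^2}{3\pi}\,R_0\,Q_qQ_l\,\chi\,\big(1+8\ln2-8A_{\rm FB}^2\big). \tag{5.2}
$$

Counting e, $\mu$, u, d, and s as light gives $R_0=4$. Then $\Delta A_{\rm FB}\approx2\times10^{-4}\,\chi$ for up-type quarks and $-1\times10^{-4}\,\chi$ for down-type quarks. These values are parton-level estimates, before cuts and final-state radiation. The masses of c, $\tau$, and b are comparable to $\Gamma_Z$, so their contributions require Eq. (3.11). We have not performed a numerical evaluation of hadronic cross sections.

### 5.2 Comparison to results of other groups

**Virtual corrections.** We keep only the first term in Eq. (3.6), with the free propagator in $4-2\epsilon$ dimensions, and call it $\Omega_V$. We use

$$
\int_1^\infty\! dw\,\frac{w^\epsilon}{w+\kappa}=-\frac1\epsilon\,{}_2F_1(1,-\epsilon;1-\epsilon;-\kappa),\qquad
\langle\tau^{2\epsilon}\rangle=\Gamma(1+2\epsilon)\,\lambda^{-2\epsilon}.
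$$

This gives

$$
\langle\Omega_V\rangle=\frac\alpha{2\pi}\,\frac{\Gamma(1-\epsilon)\Gamma(1+2\epsilon)}{\epsilon^2}\Big(\frac{4\pi\mu^2}{M_Z^2}\Big)^{\epsilon}\Big(\frac{\mu_Z^2-q^2}{M_Z^2}\Big)^{-2\epsilon}\sum_{i,f}c_{if}\;{}_2F_1(1,-\epsilon;1-\epsilon;-\kappa_{if}). \tag{5.3}
$$

It agrees with Eq. (15) of Ref. [13] to all orders in $\epsilon$, and its expansion agrees with Eq. (2.9) of Ref. [11].

At two loops, $\Omega_V\propto\tau^{2\epsilon}$ implies

$$
\tfrac12\langle\Omega_V^2\rangle=\tfrac12\langle\Omega_V\rangle^2\,\frac{\Gamma(1+4\epsilon)}{\Gamma(1+2\epsilon)^2}.
$$

This reproduces the iteration found diagrammatically in Eq. (20) of Ref. [13].

**Real and virtual corrections at $\mathcal O(\alpha)$.** The virtual and soft terms in Eqs. (2.9) and (2.22) of Ref. [11] add up to $\frac{2\alpha}\pi L_1\ln(|\lambda|/\Delta E)$. Photons with energies between the slicing parameter $\Delta E$ and an upper cutoff $k_{\max}$ contribute

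$$
-\frac{2\alpha}\pi L_1\,\mathrm{Re}\int_{\Delta E}^{k_{\max}}\frac{dk}k\,\frac{i\lambda}{i\lambda+k}. \tag{5.4}
$$

The sum is $\frac{2\alpha}\pi L_1\ln|1+i\lambda/k_{\max}|$. It vanishes as $k_{\max}\to\infty$, in agreement with Eq. (3.10).

**Higher orders.** At $\mathcal O(\alpha\alpha_s)$, Section 3.3 explains the small numerical result of Ref. [11] for the invariant-mass distribution: only power-suppressed terms remain.

The arctangent in Eq. (3.14) is the shape that Ref. [10] obtained from a Coulomb phase proportional to $\ln\tau$. For the Z boson that phase is absent at $\mathcal O(\alpha)$, and it is generated at $\mathcal O(\alpha^2)$ by the running coupling.

## 6 Conclusions

We have calculated the real and virtual non-factorizable corrections to resonant dilepton production through third order in the gauge couplings, at leading power in $\Gamma_Z/M_Z$. They amount to a modification of the Z propagator by one finite exponent.

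For invariant-mass distributions, the exchange and emission of any number of photons and gluons leaves no non-factorizable correction. The first effect is due to vacuum polarization and is given by Eqs. (3.11) and (3.14). It changes the partonic forward–backward asymmetry at the level of $10^{-4}$.

As a consequence, the leading-power prediction on the resonance requires no multi-loop box diagrams and no multiple-emission interference terms through N$^3$LO. It follows from on-shell production and decay and the factor $1+\delta_{\rm nf}$. At transverse momenta of the order of the width, an $\mathcal O(\alpha)$ effect remains, which is summed by Eqs. (3.7) and (4.1).

Our results do not cover light-by-light terms, which begin at fourth order, corrections suppressed by $\Gamma_Z/M_Z$, or observables with photon recombination.

## Appendix A: Integrals

**Logarithmic moments.** Since $\sum_ic_{if}=0$, we may subtract $1/w$ from $1/(w+\kappa_{if})$. The substitution $w=1/y$ gives

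$$
\sum_{i,f}c_{if}\int_1^\infty\! dw\,\frac{\ln^kw}{w+\kappa_{if}}
=-\sum_{i,f}c_{if}\,\kappa_{if}\int_0^1\!dy\,\frac{(-\ln y)^k}{1+\kappa_{if}y}=k!\,L_{k+1}. \tag{A.1}
$$

**Dispersive kernel.** For $y>0$, the substitution $t=\sqrt{(1+y)/(1+yw)}$ gives

$$
\int_1^\infty\!\frac{dw}{(w+\kappa)\sqrt{1+yw}}=\frac2{\sqrt{1+y}}\int_0^1\frac{dt}{1-\xi t^2}=\mathcal K(\kappa,y). \tag{A.2}
$$

The variable $\xi$ lies in $[1,\infty)$ only for $-1<y\le0$. Both sides are therefore analytic in the $y$ plane cut along $(-\infty,0]$. This domain contains $y=m^2/\lambda^2$, because $\mathrm{Re}\,\lambda>0$.

**Dilogarithmic integral.** For $r>0$ and $a_i=1+\kappa_{if}$,

$$
\sum_ic_{if}\int_0^\infty\! dy\,\frac{\ln(1+ry)}{y+a_i}=\sum_ic_{if}\,\mathrm{Li}_2(1-ra_i). \tag{A.3}
$$

At $r=1$ this is Eq. (A.1) with $k=1$, which holds for each $f$ separately. The $r$ derivative of the integrand is

$$
\frac1{1+ry}-\frac{a_i}{(1+ry)(y+a_i)}.
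$$

The first term drops out in the sum over $i$. The second integrates to $a_i\ln(ra_i)/(1-ra_i)$, which is the $r$ derivative of $\mathrm{Li}_2(1-ra_i)$.

**Angular integrals.** Integration by parts gives

$$
\int_0^1\!dc\,(1+c^2)\ln\frac{1+c}{1-c}=\frac{1+8\ln2}3,\qquad \int_0^1\!dc\;c\,\ln\frac{1+c}{1-c}=1. \tag{A.4}
$$
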